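\documentclass[aps,twocolumn,amsmath,amssymb,floatfix,pre]{revtex4-2}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\avg}[1]{\left\langle{#1}\right\rangle}
\newcommand{\kin}{k_{\text{in}}}
\newcommand{\kout}{k_{\text{out}}}
\newcommand{\krec}{k_{\text{rec}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Directed extended-range percolation with reciprocal links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended-range percolation, in which trusted nodes communicate along paths of length at most $R$, has been solved on locally tree-like networks when every link is reciprocal and when none is. Here we solve it for any mixture of one-way and reciprocal links and for every $R$. A message-passing algorithm gives the in-, out- and strongly connected giant components, and on random networks the threshold follows from a finite continued fraction of $2\times2$ matrices. When the branching factor $\lambda$ is finite, we obtain the critical behavior for a general joint degree distribution and find that a single third-order moment decides whether reciprocity is relevant. On correlated power-law networks with exponent $3<\gamma<4$, partial reciprocity, however weak, lowers the exponent of the strongly connected giant component from $2/(\gamma-3)$ to $(\gamma-2)/(\gamma-3)$. It also makes the threshold decay as $\lambda^{-R/(\gamma-3)}$ instead of $\lambda^{-R}$. For $2<\gamma<3$ we determine all order-parameter exponents and correct two of those reported for networks without reciprocal links.
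\end{abstract}

\maketitle

Percolation describes how a network acquires or loses large-scale connectivity~\cite{DGM}. In many communication systems a signal survives a limited number of hops and must then be renewed at a trusted node. Extended-Range Percolation (ERP) models this constraint by connecting trusted nodes at distance at most $R$. On undirected networks it was solved by Cirigliano, Castellano and Tim\'ar~\cite{CCT}, and explicit equations for every $R$ were given by Cirigliano, Castellano and Bianconi~\cite{CCB}. The difficulty identified in these works is backtracking: for $R\geq3$ a signal can leave its route, be renewed at a nearby trusted ``bridge'' node, and come back.

Liu, Zeng, Liu and Bianconi~\cite{DERP} recently introduced Directed Extended-Range Percolation (DERP). By forbidding reciprocal links they eliminated backtracking. They obtained the threshold, together with critical indices for uncorrelated (UC) and maximally correlated (MC) in- and out-degrees, extending the theory of ordinary percolation on directed networks~\cite{DMS,Schwartz}. Real directed networks, however, typically contain both one-way and reciprocal links~\cite{GL}. For such networks percolation was solved at $R=1$ by Bogu\~n\'a and Serrano~\cite{BS}. To our knowledge no solution is available at larger $R$, where backtracking and direction have to be treated together.

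In this work we give this solution. We show that the effect of all backtracking walks is captured by one local rule, which leads to exact message-passing equations for any mixture of links. On random networks we reduce the threshold condition to a continued fraction that contains the formula of Ref.~\cite{DERP} as a special case. We then derive matching upper and lower bounds on the order parameters, and on the decay of the threshold with $R$.

These results show that unreciprocated networks can be a singular limit. On networks with hubs, an arbitrarily small fraction of reciprocal links changes the critical indices and the exponential rate at which the threshold decreases with $R$. For $3<\gamma<4$ the strongly connected giant component acquires an exponent that differs from both the directed and the undirected one.

{\it DERP with reciprocal links-}
Two adjacent nodes are joined either by a one-way link or by a reciprocal link, which can be crossed in both directions. Nodes are trusted independently with probability $p\in(0,1)$, and we put $q=1-p$. A trusted node transmits to every trusted node at directed distance at most $R$, and transmissions can be chained.

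As in Refs.~\cite{CCT,CCB,DERP}, we work in the infinite locally tree-like limit, where giant components are identified with the infinite components of the tree. All our statements refer to this limit. In the convention of Ref.~\cite{DERP}, a trusted node is in the In-Giant Component (IGC, $+$) if infinitely many trusted nodes can reach it. An untrusted node is in the IGC if it lies at most $R-1$ steps downstream of such a node. The Out-Giant Component (OGC, $-$) is defined by reversing all links, and the Strongly Connected Giant Component (SCGC) is the intersection of the two. We write $S^{(\pm)}$ and $S$ for the fractions of nodes that are trusted and belong to these components, and $U^{(\pm)}$ and $U$ for the untrusted ones. Statements about $U^{(\pm)}$ and $U$ assume $R\geq2$.

{\it Message passing approach-}
Remove the link between $i$ and a neighbor $j$, and call the other neighbors of $i$ its children. Within the remaining branch we attach three distances to $i$. The first, $D_i^{+}$, is the directed distance to $i$ from the nearest trusted node of the IGC. The second, $D_i^{-}$, is the directed distance from $i$ to the nearest trusted node of the OGC. Both are set to $\infty$ if they exceed $R-1$. The third, $A_i$, is the distance from $i$ to the nearest trusted node \emph{along reciprocal links}. This choice combines the distance-resolved messages of Ref.~\cite{CCB} with the joint in--out messages of Ref.~\cite{BS}.

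We have $A_i=0$ if $i$ is trusted, and otherwise $A_i=1+\min A_\ell$ over the reciprocal children. Let $d_i^{+}=1+\min D^{+}_\ell$ over the upstream children and $d_i^{-}=1+\min D^{-}_\ell$ over the downstream children. Reciprocal children count as both, and an empty minimum is $\infty$. In the Supplemental Material (SM) we prove that $D_i^{\pm}=\Phi(d_i^{\pm},A_i)$, where
\begin{equation}
\Phi(d,a)=\begin{cases}a&\text{if }a<d\leq R-a,\\ d&\text{otherwise,}\end{cases}
\label{eq:Phi}
\end{equation}
and values above $R-1$ are read as $\infty$. Thus one detour, to the nearest trusted node, is all that a signal ever needs at a node. Only detours of depth $a\leq m=\lfloor(R-1)/2\rfloor$ matter.

For $-1\leq r\leq R-1$, Eq.~(\ref{eq:Phi}) gives $\Phi(d,a)\leq r$ if and only if $d\leq r_a$, where
\begin{equation}
r_a=\begin{cases}R-a&\text{if }a\leq\min(r,R-1-r),\\ r&\text{otherwise.}\end{cases}
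\label{eq:ra}
\end{equation}
We take as messages $\psi_{i\to j}(r,r',s)=\Prob(D_i^+>r,\,D_i^->r',\,A_i>s)$, with $-1\leq r,r'\leq R-1$ and $-1\leq s\leq m$. Since the branches of different children are independent, the probability that $d_i^+>r$, $d_i^->r'$ and $A_i>s$ is
\begin{align}
F(r,r',s)={}&q_s\prod_{\ell\leftrightarrow i}\psi_{\ell\to i}(r-1,r'-1,s-1)\nonumber\\
&\times\prod_{\ell\rightarrow i}\psi_{\ell\to i}(r-1,-1,-1)\nonumber\\
&\times\prod_{\ell\leftarrow i}\psi_{\ell\to i}(-1,r'-1,-1).
\label{eq:F}
\end{align}
The products run over the reciprocal, one-way incoming and one-way outgoing children. Arguments below $-1$ are replaced by $-1$, and $q_{-1}=1$ while $q_s=q$ for $s\geq0$. Summing over the value of $A_i$ closes the equations:
\begin{align}
&\psi_{i\to j}(r,r',s)=F(r,r',m)\nonumber\\
&\quad+\sum_{a=s+1}^{m}\left[F(r_a,r'_a,a-1)-F(r_a,r'_a,a)\right].
\label{eq:MP}
\end{align}
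The physical solution is the limit of the iteration started from $D^\pm=A=0$.

Let $\psi_i$ be the same expression with all neighbors of $i$ included, and put
\begin{align}
c_i(s)={}&q_s-\psi_i(R-1,-1,s)-\psi_i(-1,R-1,s)\nonumber\\
&+\psi_i(R-1,R-1,s).
\end{align}
Then $S+U$ and $U$ are the network averages of $c_i(-1)$ and $c_i(0)$. Keeping only $q_s$ and the second (third) term gives the IGC (OGC). Without reciprocal links only $a=0$ contributes to Eq.~(\ref{eq:MP}), and one recovers the messages of Ref.~\cite{DERP}.

{\it Threshold on random networks-}
Consider the configuration model~\cite{BS,SB} in which a node has $\kin$ incoming one-way links, $\kout$ outgoing one-way links and $\krec$ reciprocal links with probability $P({\bf k})$. The means are finite and $\avg{\kin}=\avg{\kout}$. The full in- and out-degrees are
\begin{equation}
k_+=\kin+\krec,\qquad k_-=\kout+\krec .
\end{equation}
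With $G(x,y,z)=\avg{x^{\kin}y^{\kout}z^{\krec}}$, and with subscripts denoting derivatives at $(1,1,z)$, define
\begin{equation}
\mathcal K(z)=\begin{pmatrix}G_{xy}/\avg{\kout}&G_{yz}/\avg{\kout}\\ G_{xz}/\avg{\krec}&G_{zz}/\avg{\krec}\end{pmatrix}.
\end{equation}
Here $K=\mathcal K(1)$ is the branching matrix of Ref.~\cite{BS}, and its largest eigenvalue $\lambda$ is the branching factor. If one class of links is absent, its row and column are dropped. We assume throughout that the entries of $K$ are positive and that $\lambda>1$. Except in the discussion of $\gamma<3$ below, we also assume that $K$ is finite, i.e. $\avg{k_+k_-}<\infty$.

The probability $z_b$ that a reciprocal child has $A\geq b$ obeys $z_0=1$ and $z_{b+1}=qG_z(1,1,z_b)/\avg{\krec}$. Put $T_{-1}=K$ and, for $b\geq0$,
\begin{equation}
T_b=q\,\mathcal K(z_b),\qquad \Delta_b=T_{b-1}-T_b .
\label{eq:T}
\end{equation}
Starting from $\Sigma_m=1$ for odd $R$, or $\Sigma_m=1+T_m$ for even $R$, define the matrix continued fraction
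\begin{equation}
\Sigma_{b-1}=1+T_{b-1}+T_{b-1}\Sigma_b(1-\Delta_b\Sigma_b)^{-1}T_{b-1}.
\label{eq:CF}
\end{equation}
We show in the SM that the three giant components exist exactly when $p>p_c$, where $p_c$ is the smallest positive root of
\begin{equation}
\det\left(1-pK\Sigma_0\right)=0 .
\label{eq:pc}
\end{equation}

Without reciprocal links $\Delta_b=0$ for $b\geq1$, and Eq.~(\ref{eq:pc}) becomes the condition $p\lambda\sum_{h=0}^{R-1}(q\lambda)^h=1$ of Ref.~\cite{DERP}. On undirected networks it is a scalar equation for every $R$, which for $R\leq4$ agrees with the Jacobian condition of Ref.~\cite{CCT}. For independent Poisson degrees with $\avg{k_\pm}=c$ and $\avg{\krec}=\rho c$, all the $T_b$ are multiples of one projector and can be replaced by the numbers $cz_{b+1}$. At $R=3$, for example, the threshold solves
\begin{equation}
pc\left[1+qc+\frac{(qc)^2}{1-qc\,(1-e^{-\rho cp})}\right]=1 .
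\end{equation}

{\it Critical behavior for general degree distributions-}
Let $\chi(x)=\min(1,x)$, and write $f\asymp g$ when $f/g$ stays between two positive constants. As $p\to p_c^+$ we prove that $U^{(\pm)}\asymp S^{(\pm)}\to0$, with
\begin{equation}
\avg{k_+k_-\,\chi(k_\pm S^{(\pm)})}\asymp p-p_c .
\label{eq:law1}
\end{equation}
Provided one-way links are present, the SCGC satisfies
\begin{equation}
S\asymp U\asymp\avg{(1+\krec)\,\chi(k_+S^{(+)})\,\chi(k_-S^{(-)})}.
\label{eq:law2}
\end{equation}
Moreover, with constants independent of $R$, the threshold at large $R$ obeys
\begin{equation}
\avg{k_+k_-\,\chi\big((1+\krec)\,p_c\big)}\asymp\lambda^{-R}.
\label{eq:law3}
\end{equation}
These laws require no further assumption on the tails of $P({\bf k})$ or on the correlations among the degrees of a node.

They yield a sharp criterion. If
\begin{equation}
\avg{\krec\,k_+k_-}<\infty,
\label{eq:crit}
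\end{equation}
then $S\asymp S^{(+)}S^{(-)}$ and $p_c\asymp\lambda^{-R}$, as on unreciprocated networks. If this moment diverges, both relations fail: $S/(S^{(+)}S^{(-)})\to\infty$ at the transition, and $p_c\lambda^R\to0$ at large $R$. For instance, the UC exponents of Ref.~\cite{DERP} survive the addition of an independent reciprocal degree with finite third moment.

\begin{table*}[t]
\caption{Critical indices of DERP on PL networks, with $\eta_r=(\gamma-2)^r$. ``Mixed'' means that both one-way and reciprocal links are present. The one-way entries agree with the MC indices of Ref.~\cite{DERP}, except for $\beta_S$ and $\beta_U$ at $2<\gamma<3$. On undirected networks $S=S^{(\pm)}$ and $U=U^{(\pm)}$, and the indices $\beta^{(\pm)}$ and the scaling of $p_c$ are those of the mixed rows.}
\label{tab}
\renewcommand{\arraystretch}{2.2}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{llccccc}
\toprule
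Exponent & Links & $\beta_S^{(\pm)}$ & $\beta_U^{(\pm)}$ & $\beta_S$ & $\beta_U$ & $p_c$\\
\midrule
$\gamma>4$ & one-way or mixed & 1 & 1 & 2 & 2 & $\asymp\lambda^{-R}$\\
\midrule
$3<\gamma<4$ & one-way & $\dfrac1{\gamma-3}$ & $\dfrac1{\gamma-3}$ & $\dfrac2{\gamma-3}$ & $\dfrac2{\gamma-3}$ & $\asymp\lambda^{-R}$\\
 & mixed & $\dfrac1{\gamma-3}$ & $\dfrac1{\gamma-3}$ & $\dfrac{\gamma-2}{\gamma-3}$ & $\dfrac{\gamma-2}{\gamma-3}$ & $\asymp\lambda^{-R/(\gamma-3)}$\\
\midrule
$2<\gamma<3$ & one-way & $1+\dfrac{\eta_{R-1}}{1-\eta_R}$ & $\dfrac{\eta_{R-2}}{1-\eta_R}$ & $1+\dfrac{(\gamma-1)\eta_{R-1}}{1-\eta_R}$ & $\dfrac{(\gamma-1)\eta_{R-2}}{1-\eta_R}$ & 0\\
 & mixed, $R\leq2$ & $1+\dfrac{\eta_{R-1}}{1-\eta_R}$ & $\dfrac{\eta_{R-2}}{1-\eta_R}$ & $1+\dfrac{\eta_{R-1}}{1-\eta_R}$ & $\dfrac{\eta_{R-2}}{1-\eta_R}$ & 0\\
 & mixed, $R\geq3$ & $1+\eta_{R-1}$ & $\eta_{R-2}$ & $1+\eta_{R-1}$ & $\eta_{R-2}$ & 0\\
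\bottomrule
\end{tabular}
\end{table*}

{\it DERP on correlated power-law networks-}
Let $k_{\min}$ and $k_{\max}$ be the smallest and the largest of $\kin,\kout,\krec$, omitting degrees that vanish identically. We call a network PL if
\begin{equation}
\Prob(k_{\min}\geq k)\asymp\Prob(k_{\max}\geq k)\asymp k^{1-\gamma},\quad\gamma>2 .
\label{eq:PL}
\end{equation}
As an example, draw $k$ from a power law, let $\krec$ be binomial with parameters $k$ and $\rho$, and set $\kin=\kout=k-\krec$. Then $k_+=k_-=k$ for every $\rho$. The case $\rho=0$ is the MC network of Ref.~\cite{DERP}, and $\rho=1$ is undirected. Table~\ref{tab} lists the indices defined by $S\asymp(p-p_c)^{\beta_S}$ and by its analogues for the other order parameters. We do not treat the marginal value $\gamma=3$.

For $3<\gamma<4$ the moment in Eq.~(\ref{eq:crit}) diverges as soon as $\rho>0$. The IGC and the OGC keep the familiar exponent $1/(\gamma-3)$~\cite{CbAH}. The SCGC instead has
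\begin{equation}
\beta_S=\frac{\gamma-2}{\gamma-3}\qquad(0<\rho<1),
\end{equation}
strictly between the value $2/(\gamma-3)$ at $\rho=0$ and the value $1/(\gamma-3)$ at $\rho=1$. The threshold falls as $\lambda^{-R/(\gamma-3)}$, so at $\gamma=7/2$ reciprocity squares the order of the density of trusted nodes that is needed, at fixed $\lambda$. Physically, a hub with about $1/p$ reciprocal neighbors is likely to have a trusted one, and can renew signals through a two-step detour. This decay law appears to be new for undirected ERP as well.

For $2<\gamma<3$ the threshold vanishes. Any $\rho>0$ makes the SCGC comparable to the IGC and the OGC, and $\beta_S$ takes the values found for undirected networks in Ref.~\cite{CCT}. At $\rho=0$ our $\beta_S$ and $\beta_U$ contain a factor $\gamma-1$ where Table~I of Ref.~\cite{DERP} has a factor 2. That value was derived from $S=S^{(+)}S^{(-)}/p$, a factorization that fails for correlated degrees, as is known for $R=1$~\cite{DMS}. On MC networks one has $S^{(\pm)}=p\avg{f}$ but $S=p\avg{f^2}$, where $f=1-(1-V)^k$ and $V$ is the probability that a link delivers a signal. For $\gamma<3$ hubs dominate the last average, and $\avg{f^2}\asymp V^{\gamma-1}\gg V^2$. Reference~\cite{DERP} reports numerical support for the factor 2. We have performed no simulations, and our value rests on the bounds in the SM.

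{\it Conclusion-}
We have solved extended-range percolation on locally tree-like networks with any mixture of one-way and reciprocal links. The solution contains undirected ERP and unreciprocated DERP as its two extreme cases. Backtracking turns out to be compatible with an explicit threshold equation, in which the geometric sum of DERP becomes a continued fraction. When $\avg{\krec k_+k_-}$ is finite, the scaling relations of unreciprocated networks persist. On correlated power-law networks with $\gamma<4$ they do not, and neglecting even a small fraction of reciprocal links gives the wrong critical indices.

\clearpage
\onecolumngrid
\renewcommand\theequation{S-\arabic{equation}}
\setcounter{equation}{0}
\setcounter{section}{0}
\begin{center}
{\Large\bf SUPPLEMENTAL MATERIAL}
\end{center}

We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$. Unless stated otherwise, constants may depend on $P({\bf k})$ and $R$, and are uniform for $p$ in a compact subset of $(0,1)$. We often use $1-(1-x)^n\asymp\chi(nx)$, and $\chi(cx)\leq c\chi(x)$ for $c\geq1$. We also use the Perron--Frobenius theorem~\cite{BP}: the spectral radius of an irreducible nonnegative matrix is a simple eigenvalue with strictly positive left and right eigenvectors, and every proper principal submatrix has a strictly smaller spectral radius.

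\section{Message passing equations}
\label{sec:MP}

\subsection{The local rule}

Represent a chain of transmissions by a signal that walks along the links. Its \emph{age} is the number of steps since it last stood on a trusted node, and it can take a step only if its age is at most $R-1$. We discuss $D=D^+$; reversing the links gives $D^-$.

Cut the branch of $i$ at depth $n$, and declare the nodes at that depth to be trusted sources of signals. Let $D_i^{[n]}$ be the least age with which a signal can stand on $i$, set to $\infty$ if no age up to $R-1$ is possible. We first prove Eq.~(\ref{eq:Phi}) on this finite tree.

Before its first visit to $i$, a signal stays in the branch of one upstream child. It therefore arrives at least $d_i$ steps after its last trusted node, and this value is attained. If $i$ is trusted, then $D_i=0$ when $d_i\leq R$ and $D_i=\infty$ otherwise, in agreement with $\Phi(d_i,0)$.

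Let $i$ be untrusted. Between its first and last visits to $i$ the signal performs a closed walk. On a tree a closed walk crosses each of its links in both directions, so it uses reciprocal links only. If it meets no trusted node, it cannot lower the age. If it meets one, reaching the first of them requires $d_i+A_i\leq R$, and the final age is at least $A_i$. Conversely, when $d_i+A_i\leq R$, a trip to the nearest trusted node and back gives age $A_i$. Hence the age can be lowered exactly when $A_i<d_i\leq R-A_i$, and the optimum is then $A_i$. This is Eq.~(\ref{eq:Phi}).

We now let $n\to\infty$. A signal coming from beyond depth $n$ visits that depth a last time, and restarting it there with age zero can only help. Thus $D_i^{[n]}\leq D_i^{[n+1]}\leq D_i$. Suppose that $D_i^{[n]}\leq r\leq R-1$ for all $n$. For each $n>2R$, keep the part of an optimal walk that follows its last visit to depth $n$. This part contains a trusted node of depth at least $n-R$, and its last trusted node is at most $r$ steps upstream of $i$. There are finitely many choices for the latter, so one of them occurs for infinitely many $n$. That node is reached by infinitely many trusted nodes, and so $D_i\leq r$.

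Therefore $D_i^{[n]}=D_i$ for large $n$, and Eq.~(\ref{eq:Phi}) holds on the infinite tree. The events $A_i>s$ with $s\leq m$ are unaffected by the cut once $n>m$. The $n$th iterate of Eqs.~(\ref{eq:F})--(\ref{eq:MP}) is the message of the tree cut at depth $n$, so the iteration converges to the exact message.

\subsection{Reduction to a single child}

Let $A_i^{(\ell)}$ be the value of $A_i$ computed without the branch of the child $\ell$. We claim that, on both the cut and the infinite tree,
\begin{equation}
D_i=\min_{\ell\ \text{upstream}}\Phi\big(D_\ell+1,A_i^{(\ell)}\big).
\label{eq:single}
\end{equation}
The function $\Phi$ is nondecreasing in both arguments, so every term is at least $D_i$. If $d_i=\infty$ there is nothing more to prove. Otherwise choose $\ell$ with $D_\ell+1=d_i$. If $A_i=A_i^{(\ell)}$, its term equals $D_i$. If not, then $A_i=A_\ell+1$, and $A_i<d_i\leq R-A_i$ would imply $A_\ell<D_\ell\leq R-A_\ell$. This is impossible by Eq.~(\ref{eq:Phi}) applied at $\ell$. So no detour is used at $i$, and the term of $\ell$ again equals $D_i$.

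The advantage of Eq.~(\ref{eq:single}) is that, given the degrees of $i$, the two arguments of each term are independent.

\section{Percolation threshold}
\label{sec:pc}

\subsection{Linear part and remainder}
\label{sec:lin}

A \emph{sender} of class $\alpha=1$ (one-way) or $\alpha=2$ (reciprocal) is the upstream end of a random link of that class, considered with this link removed. Its degrees follow $P({\bf k})$ weighted by $\kout$ or by $\krec$. By Eq.~(\ref{eq:T}), $(T_b)_{\alpha\alpha'}$ is the mean number of its upstream children $\ell$ of class $\alpha'$ with $A_i^{(\ell)}>b$. Likewise $\Delta_b\geq0$ counts those with $A_i^{(\ell)}=b$. All entries of $T_b$ and of $\Delta_0=pK$ are positive.

For $0\leq r\leq R-1$, let $V_r^\alpha$ be the probability that a sender of class $\alpha$ has $D\leq r$. These numbers form a vector ${\bf V}$, whose largest component we call $V$. Let $\mathcal N_r$ be the number of terms in Eq.~(\ref{eq:single}) that are at most $r$. By independence and Eq.~(\ref{eq:ra}), $\E\,\mathcal N_r=(M{\bf V})_r$, where
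\begin{equation}
(Mv)_r=T_{\mu}\,v_{r-1}+\sum_{b=0}^{\mu}\Delta_b\,v_{R-1-b},\qquad \mu=\min(r,R-1-r),\qquad v_{-1}=0,
\label{eq:M}
\end{equation}
and each $v_r$ has one component per class. Since $D_i\leq r$ means $\mathcal N_r\geq1$, we obtain the exact identity
\begin{equation}
{\bf V}=M{\bf V}-{\bf Q},\qquad Q_r^\alpha=\E_\alpha\max(\mathcal N_r-1,0).
\label{eq:MQ}
\end{equation}

To estimate ${\bf Q}$, let $\mathcal N$ be the number of upstream children with $D_\ell<\infty$. We have $\mathcal N_r\leq\mathcal N$, with equality if $i$ is trusted, an event independent of $\mathcal N$. Hence
\begin{equation}
p\,\E_\alpha\max(\mathcal N-1,0)\leq Q_r^\alpha\leq\E_\alpha\max(\mathcal N-1,0).
\end{equation}
Also $V_r^\alpha\geq p\,\Prob_\alpha(\mathcal N\geq1)\gtrsim V$ because the entries of $K$ are positive, so all components of ${\bf V}$ are comparable.

The quantity $\max(\mathcal N-1,0)$ lies between one half and the whole of $\mathcal N\,{\bf 1}(\mathcal N\geq2)$. For a node with $n$ upstream children, the mean of the latter is the sum over children of the probability that this child and at least one other have finite $D$. It is therefore $\asymp nV\chi((n-1)V)$. We average with weight $\kout$ and $n=k_+$ for class 1, and with weight $\krec$ and $n=k_+-1$ for class 2. This gives
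\begin{equation}
\sum_{r,\alpha}Q_r^\alpha\asymp V\,\Xi(V),\qquad \Xi(x)=\avg{k_+k_-\,\chi(k_+x)}.
\label{eq:Xi}
\end{equation}
Indeed, for $k_+\geq3$ the two sides are comparable term by term. Degrees with $k_+\leq2$ contribute $O(V^2)$, while both sides are $\gtrsim V^2$ because $\lambda>1$ forces $n\geq2$ with positive probability. The upper bound in Eq.~(\ref{eq:Xi}) does not use the comparability of the components. By dominated convergence, $\Xi(x)\to0$ as $x\to0$.

\subsection{Existence and uniqueness of the threshold}
\label{sec:exist}

In terms of the increments $w_r=v_r-v_{r-1}$, the map $M$ becomes
\begin{equation}
(Lw)_r=T_{\min(r-1,R-r)}\,w_{r-1}+{\bf 1}(r\leq m)\,\Delta_r\sum_{j=r}^{R-1-r}w_j,\qquad w_{-1}=0 .
\label{eq:L}
\end{equation}
The two terms are the two ways of having $\Phi(d,a)=r$: either $d=r$ and $a>\min(r-1,R-r)$, or $a=r<d\leq R-r$. Both $L$ and $M$ are nonnegative. They are irreducible, because positive blocks lead from $r-1$ to $r$ and from $R-1$ to $0$. Being similar, they have the same spectral radius $\Lambda(p)$. Let $h>0$ and $v>0$ be the left and right Perron vectors of $M$. The increments $w$ of $v$ form the Perron vector of $L$, so $w>0$.

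The entries of $M$ are analytic for $0<p<1$, and so is the simple eigenvalue $\Lambda$. Summation by parts turns Eq.~(\ref{eq:M}) into
\begin{equation}
(Mv)_r=Kv_{R-1}-\sum_{j=r}^{R-1}T_{\min(r,R-1-j)}\,w_j .
\end{equation}
Each $z_b$, and hence each $T_b$, is nonincreasing in $p$, and $T_0=(1-p)K$. Differentiating the matrix and keeping the term $j=R-1$ gives $(M'v)_r\geq Kw_{R-1}>0$. Therefore
\begin{equation}
\Lambda'(p)=\frac{h\cdot M'v}{h\cdot v}>0 .
\label{eq:slope}
\end{equation}
As $p\to0$ all $\Delta_b$ vanish and $L$ tends to a nilpotent matrix, so $\Lambda\to0$. As $p\to1$ the $T_b$ with $b\geq0$ vanish and $\Lambda\to\lambda>1$. There is thus a unique $p_c\in(0,1)$ with $\Lambda(p_c)=1$.

Multiplying Eq.~(\ref{eq:MQ}) by $h$ gives
\begin{equation}
(\Lambda-1)\,h\cdot{\bf V}=h\cdot{\bf Q}\asymp V\,\Xi(V).
\label{eq:balance}
\end{equation}
Hence $V=0$ for $p\leq p_c$. For $p>p_c$ we use the cut trees, for which the same argument gives ${\bf V}^{[n+1]}=M{\bf V}^{[n]}-{\bf Q}^{[n]}$ when $n\geq m$. The vectors ${\bf V}^{[n]}$ decrease to ${\bf V}$. They are nonzero, since a fully trusted directed path of length $n$ has positive probability. If their limit were zero, the upper bound in Eq.~(\ref{eq:Xi}) would give $h\cdot{\bf V}^{[n+1]}\geq(\Lambda-o(1))\,h\cdot{\bf V}^{[n]}$, contradicting the decrease. So $V>0$ exactly when $p>p_c$.

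\subsection{The continued fraction}

Let $p\leq p_c$, so that every proper principal submatrix of $L$ has spectral radius below one. For $0\leq b\leq m$, the rows $b<r\leq R-1-b$ of the equation $w=Lw$ involve only $w_b,\dots,w_{R-1-b}$. They therefore have a unique solution for each choice of $w_b$. We show by downward induction that this solution satisfies
\begin{equation}
\sigma_b\equiv\sum_{j=b}^{R-1-b}w_j=\Sigma_b\,w_b .
\label{eq:sigma}
\end{equation}
For $R=2m+1$ we have $\sigma_m=w_m$. For $R=2m+2$ we have $w_{m+1}=T_mw_m$, so $\sigma_m=(1+T_m)w_m$.

Assume Eq.~(\ref{eq:sigma}) for some $b\geq1$. Row $b$ then reads $(1-\Delta_b\Sigma_b)w_b=T_{b-1}w_{b-1}$. The matrix on the left is invertible, because a null vector would extend to an eigenvector, with eigenvalue one, of the proper principal submatrix of $L$ on $b\leq r\leq R-1-b$. Hence
\begin{equation}
\sigma_b=\Sigma_b(1-\Delta_b\Sigma_b)^{-1}T_{b-1}w_{b-1}.
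\end{equation}
The sum of the rows $b\leq r\leq R-b$ is the difference of the rows $R-b$ and $b-1$ of Eq.~(\ref{eq:M}). Both have $\mu=b-1$, so the terms containing $\Delta$ cancel and
\begin{equation}
\sigma_{b-1}-w_{b-1}=T_{b-1}(w_{b-1}+\sigma_b).
\end{equation}
The last two equations give Eq.~(\ref{eq:sigma}) for $b-1$, with $\Sigma_{b-1}$ as in Eq.~(\ref{eq:CF}).

The remaining row, $r=0$, is $w_0=pK\Sigma_0w_0$. Thus $\det(1-pK\Sigma_0)=0$ exactly when $L$ has the eigenvalue one. This fails for $p<p_c$ and holds at $p_c$, which proves Eq.~(\ref{eq:pc}) for the IGC.

Reversing all links replaces each $T_b$ by $B^{-1}T_b^{\top}B$, where $B=\text{diag}(\avg{\kout},\avg{\krec})$. Since $\Sigma(1-\Delta\Sigma)^{-1}=(1-\Sigma\Delta)^{-1}\Sigma$, Eq.~(\ref{eq:CF}) shows that each $\Sigma_b$ transforms in the same way. The determinant is unchanged, so the OGC has the same threshold. Above it the SCGC is nonempty too. With positive probability a trusted node has two distinct neighbors, one upstream and one downstream, whose independent branches have $D^+<\infty$ and $D^-<\infty$ respectively.

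\subsection{Large range}

Here $p=p_c$, $R\geq4$, and constants are independent of $R$. Put $\Omega=\avg{k_+k_-\chi((1+\krec)p)}$, and let $\|\cdot\|$ be the sum of the entries of a matrix. Choose $u>0$ with $uK=\lambda u$, and put $Y_r=u\cdot v_r>0$, where $v=Mv$. Because $v_r$ increases with $r$ and $T_\mu+\sum_{b\leq\mu}\Delta_b=K$, Eq.~(\ref{eq:M}) gives
\begin{equation}
v_r\geq Kv_{r-1},\qquad Y_r\geq\lambda Y_{r-1}.
\label{eq:grow}
\end{equation}

\emph{Upper bound.} Row $0$ gives $Y_0=p\lambda Y_{R-1}\geq p\lambda^RY_0$, so $p\leq\lambda^{-R}$. In particular $q$ is bounded away from zero. Row $1$ gives $v_1\geq\Delta_1v_{R-2}\geq\Delta_1Kv_{R-3}$. As the entries of $K$ are positive, $Y_1\gtrsim\|\Delta_1\|Y_{R-3}\geq\|\Delta_1\|\lambda^{R-4}Y_1$. Hence $\|\Delta_1\|\lesssim\lambda^{-R}$. On the other hand, $\Delta_1=q[\mathcal K(1)-\mathcal K(q)]$ implies
\begin{equation}
\|\Delta_1\|\gtrsim\avg{k_+k_-\,(1-q^{\krec-2})\,{\bf 1}(\krec\geq3)} .
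\end{equation}
Degrees with $\krec\leq2$ contribute $O(p)$ to $\Omega$. Therefore $\Omega\lesssim p+\|\Delta_1\|\lesssim\lambda^{-R}$.

\emph{Lower bound.} We claim that $\|\Delta_b\|\lesssim\lambda^b\Omega$ uniformly in $b$. This is clear for $\Delta_0=pK$, and for all $b$ if there are no reciprocal links. Otherwise $1-z_{b+1}\leq p+K_{22}(1-z_b)$ and $K_{22}\leq\lambda$ give $1-z_b\leq p\lambda^b/(\lambda-1)$. For $b\geq1$ it follows that
\begin{equation}
\|\Delta_b\|\leq\|\mathcal K(1)-\mathcal K(z_b)\|\lesssim\avg{k_+k_-\,\chi\big(\krec(1-z_b)\big)}\lesssim\lambda^b\,\Omega .
\end{equation}
By Eq.~(\ref{eq:grow}), $Y_{R-1-b}\leq\lambda^{-b}Y_{R-1}$. Using $T_\mu\leq K$ in Eq.~(\ref{eq:M}), we get $Y_r\leq\lambda Y_{r-1}+C(r+1)\,\Omega\,Y_{R-1}$. Iterating from $Y_{-1}=0$ and dividing by $Y_{R-1}$ yields
\begin{equation}
1\leq C\,\Omega\sum_{r=0}^{R-1}(r+1)\lambda^{R-1-r}\lesssim\Omega\,\lambda^R .
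\end{equation}
The two bounds prove Eq.~(\ref{eq:law3}).

\section{Critical indices}

\subsection{Networks with a finite branching matrix}

Let $V^{\pm}$ be the quantity $V$ for the two directions. A trusted node is in the IGC if and only if $d^+\leq R$, and an untrusted node if and only if $d^+\leq R-1$. The mean degree is finite and all components of ${\bf V}$ are comparable, so $S^{(\pm)}\asymp U^{(\pm)}\asymp V^\pm$. Equations~(\ref{eq:slope}) and (\ref{eq:balance}) give $\Xi(V^+)\asymp\Lambda-1\asymp p-p_c$. The same holds after reversal. Hence $V^\pm\to0$, and Eq.~(\ref{eq:law1}) follows.

We turn to the SCGC, assuming that one-way links are present. Let $\mathcal E$ be the event that a node has two \emph{distinct} children, one upstream with $D^+<\infty$ and one downstream with $D^-<\infty$. If the node has $n_+$ upstream and $n_-$ downstream children, then
\begin{equation}
\Prob(\mathcal E)\asymp\chi(n_+V^+)\,\chi(n_-V^-),
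\label{eq:E}
\end{equation}
except that the left side is zero if its only child is a reciprocal one. For the upper bound, union bounds show that $\Prob(\mathcal E)$ is at most each of $1$, $n_+V^+$, $n_-V^-$ and $n_+n_-V^+V^-$. For the lower bound, share out the reciprocal children so as to obtain disjoint sets of at least $n_+/3$ upstream and $n_-/3$ downstream children, and use their independence. The lower bound remains true if the two children are required to have $D^\pm=0$.

Let $\Pi_0$ be the probability of $\mathcal E$ for a random node, all of whose neighbors count as children. Let $\Pi_1$ be its probability for a reciprocal sender, with $\Pi_1=0$ if there are no reciprocal links. Since $\avg{\kin\kout}>0$, we have $\Pi_0\gtrsim V^+V^-$. This absorbs the exception in Eq.~(\ref{eq:E}), so $\Pi_0\asymp\avg{\chi(k_+V^+)\chi(k_-V^-)}$. In $\Pi_1$ the degrees carry the weight $\krec$, and $n_\pm=k_\pm-1$. For $\krec\geq3$ we have $n_\pm\asymp k_\pm$, while the terms with $\krec\leq2$ are $\lesssim\Pi_0$. Thus
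\begin{equation}
\Pi_0+\Pi_1\asymp\avg{(1+\krec)\,\chi(k_+V^+)\,\chi(k_-V^-)}.
\label{eq:Pi}
\end{equation}

Let $J_r=\Prob(D^+\leq r,\ D^-<\infty)$ for a reciprocal sender. On this event some child makes a term of Eq.~(\ref{eq:single}) at most $r$, and some downstream child has $D^-<\infty$. Either these children are distinct and $\mathcal E$ occurs, or one reciprocal child does both. The mean number of children that do both is computed as in Eq.~(\ref{eq:M}), with $J$ in place of $v$. Hence
\begin{equation}
J_r\leq(M_{22}J)_r+\Pi_1,
\end{equation}
where $M_{22}$ is the restriction of $M$ to class 2. Because one-way links are present, $M_{22}$ is a proper principal submatrix. Its spectral radius is below one at $p_c$, and by continuity near $p_c$. Iterating the inequality gives $J_r\lesssim\Pi_1$.

The same dichotomy at a random node gives $S+U\leq\Pi_0+\avg{\krec}J_{R-1}\lesssim\Pi_0+\Pi_1$. Conversely, a node is in the SCGC if $\mathcal E$ occurs with children having $D^\pm=0$. It is also in the SCGC if it has a trusted reciprocal neighbor at which $\mathcal E$ occurs. Both events are independent of whether the node itself is trusted, so $S,U\gtrsim\Pi_0+\Pi_1$. Together with Eq.~(\ref{eq:Pi}), this proves Eq.~(\ref{eq:law2}).

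The criterion (\ref{eq:crit}) follows on dividing Eq.~(\ref{eq:law2}) by $S^{(+)}S^{(-)}$ and Eq.~(\ref{eq:law3}) by $p_c$, since $\chi(kx)/x$ increases to $k$ as $x\to0$. For three independent degrees with $\avg{\krec^3}<\infty$ the criterion holds, and $\Xi(x)\asymp\avg{\kin\chi(\kin x)}$ as in the absence of reciprocal links. The UC exponents are therefore unchanged.

\subsection{PL networks with $\gamma>3$}

By Eq.~(\ref{eq:PL}) and summation by parts, $\avg{f(k_{\min})}\asymp\avg{f(k_{\max})}\asymp\sum_{k\geq1}k^{-\gamma}f(k)$ uniformly over nondecreasing $f$ with $f(0)=0$. In Eqs.~(\ref{eq:law1})--(\ref{eq:law3}) we may therefore replace every degree that is present by a single power-law variable $k$. Splitting the sums at $k=1/x$ gives, for small $x$,
\begin{equation}
\avg{k^2\chi(kx)}\asymp\frac{\avg{k\,\chi(kx)^2}}{x}\asymp
\begin{cases}x&\gamma>4,\\ x\ln(1/x)&\gamma=4,\\ x^{\gamma-3}&3<\gamma<4,\end{cases}
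\qquad\qquad \avg{\chi(kx)^2}\asymp x^2 .
\end{equation}
The first average determines $S^{(\pm)}$ and, if reciprocal links are present, $p_c$. Without them $p_c\asymp\lambda^{-R}$ and $S\asymp U\asymp S^{(+)}S^{(-)}$. On mixed networks $S\asymp U\asymp(p-p_c)S^{(\pm)}$. This gives the first three rows of Table~\ref{tab}. At $\gamma=4$ mixed networks have $S^{(\pm)}\asymp(p-p_c)/|\ln(p-p_c)|$ and $p_c\asymp\lambda^{-R}/R$.

\subsection{PL networks with $2<\gamma<3$}

Now $K$ is infinite, and we work directly with Eq.~(\ref{eq:Phi}). Constants are uniform as $p\to0$. Put $\theta=\gamma-2\in(0,1)$, so that $\eta_r=\theta^r$. For a sender of either class, $k_{\min}$ and $k_{\max}$ exceed $k$ with probability $\asymp k^{-\theta}$. This gives two estimates for properties of the branches of its children.

(i) If each child has a property with probability at most $x$, then some child has it with probability at most $\E\,\chi(k_{\max}x)\lesssim x^\theta$.

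(ii) Take up to three properties, each having probability at least $x$ for children attached by some given kind of link. Then distinct children have these properties with probability $\gtrsim x^\theta$. To see this, restrict to $k_{\min}\geq7/x$ and assign to each property its own set of $\lceil1/x\rceil$ children.

Let $V_r=\max_\alpha V_r^\alpha$. Since $\Phi(d,a)\leq d$, and since $D=0$ means that the node is trusted and $d\leq R$, we have
\begin{equation}
V_0\asymp p\,V_{R-1}^{\theta},\qquad V_r\gtrsim V_{r-1}^{\theta}\quad(1\leq r\leq R-1).
\label{eq:basic}
\end{equation}
On the cut trees these bounds give $V_0^{[n+R]}\geq cp\,(V_0^{[n]})^{\eta_R}$ with $0<c\leq1$. As $V_0^{[0]}=1$, the sequence never falls below $(cp)^{1/(1-\eta_R)}$. So $V_0>0$ for every $p>0$, and $p_c=0$. The reversed network is also PL, so all estimates below hold in both directions.

\emph{Case (a): no reciprocal links, or $R\leq2$.} No detour is useful, so $D\leq r$ means $D=0$ or $d\leq r$. By (i), $V_r\lesssim V_0+V_{r-1}^\theta\lesssim V_{r-1}^\theta$ for $r\geq1$. With Eq.~(\ref{eq:basic}) this gives $V_r\asymp V_0^{\eta_r}$ and $V_0\asymp pV_0^{\eta_R}$, that is
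\begin{equation}
V_r\asymp p^{\eta_r/(1-\eta_R)}\qquad(0\leq r\leq R-1).
\label{eq:casea}
\end{equation}
For one-way networks this is the scaling of the messages found in Ref.~\cite{DERP}.

\emph{Case (b): reciprocal links and $R\geq3$.} Let $\pi_r$ be the probability, maximized over classes, that some trusted node lies at most $r$ steps upstream of a sender. Then $\pi_0=p$ and, by (i), $\pi_r\leq p+C\pi_{r-1}^\theta$. Hence $V_r\leq\pi_r\lesssim p^{\eta_r}$.

For the lower bound, suppose a sender has a trusted reciprocal child and another upstream child with $D\leq1$. Then $A\leq1$ and $d\leq2$, so $D\leq\Phi(2,1)=1$ because $R\geq3$. By (ii), $V_1\gtrsim\min(p,V_1)^\theta$. If $0<V_1<p$, this would give $V_1^{1-\theta}\gtrsim1$, which is impossible for small $p$. So $V_1\geq p$, and then $V_1\gtrsim p^\theta$. With Eq.~(\ref{eq:basic}) we conclude that
\begin{equation}
V_r\asymp p^{\eta_r}\qquad(1\leq r\leq R-1).
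\label{eq:caseb}
\end{equation}

In both cases the mean degree is finite, so
\begin{equation}
S^{(\pm)}\asymp p\,V_{R-1},\qquad U^{(\pm)}\asymp V_{R-2}.
\label{eq:SUpm}
\end{equation}
This gives the indices $\beta_S^{(\pm)}$ and $\beta_U^{(\pm)}$ in Table~\ref{tab}.

\emph{SCGC without reciprocal links.} Given the degrees of a node, its upstream and downstream branches are independent. Therefore
\begin{equation}
S=p\avg{\left[1-(1-V^+_{R-1})^{\kin}\right]\left[1-(1-V^-_{R-1})^{\kout}\right]}
\asymp p\sum_{k\geq1}k^{-\gamma}\chi(kV_{R-1})^2\asymp p\,V_{R-1}^{\gamma-1},
\end{equation}
and in the same way $U\asymp V_{R-2}^{\gamma-1}$. Inserting Eq.~(\ref{eq:casea}) gives
\begin{equation}
\beta_S=1+\frac{(\gamma-1)\eta_{R-1}}{1-\eta_R},\qquad \beta_U=\frac{(\gamma-1)\eta_{R-2}}{1-\eta_R}.
\end{equation}

\emph{SCGC with reciprocal links.} Let $I_r=\Prob(D^+\leq r,\ D^-\leq r)$ for a reciprocal sender. Applying (ii) to one upstream and one downstream child gives $I_0\gtrsim pV_{R-1}^\theta$, and $I_r\gtrsim V_{r-1}^\theta$ for $r\geq1$. Thus $I_r\gtrsim V_r$ for all $r$ in case (a), and for $r\neq1$ in case (b).

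For $r=1$ in case (b), apply (ii) with $x=p$ to three children: a trusted reciprocal one, an upstream one with $D^+\leq1$, and a downstream one with $D^-\leq1$. This gives $I_1\gtrsim p^\theta\asymp V_1$.

A positive fraction of nodes has a reciprocal neighbor, so $S\gtrsim pI_{R-1}$ and $U\gtrsim I_{R-2}$. Since $S\leq S^{(\pm)}$ and $U\leq U^{(\pm)}$, Eq.~(\ref{eq:SUpm}) yields $S\asymp S^{(\pm)}$ and $U\asymp U^{(\pm)}$. This completes Table~\ref{tab}.

\end{document}
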